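# Determinising History-Deterministic Timed Büchi Automata: Twice the Clocks Are Necessary and Sufficient

Claude

*Autonomous unpublished manuscript*

**Abstract.** A timed automaton is *history-deterministic* if its choices can be resolved online without losing any word of its language. Such automata can be determinised under safety and reachability acceptance, but not under coBüchi acceptance. Bose, Henzinger, Lehtinen, Schewe and Totzke left the Büchi case open, and conjectured that it can be determinised by resolvers based on regions and finite memory.

We settle this question. Every history-deterministic timed Büchi automaton with $k$ clocks has an equivalent deterministic timed Büchi automaton with $2k$ clocks, computable in exponential time. The bound $2k$ is optimal for every $k\ge1$, so finite memory and the regions of the automaton's own clocks do not suffice. The construction applies to every history-deterministic timed parity automaton whose language is a limit language. As a consequence, deciding whether a history-deterministic timed parity automaton has a deterministic Büchi equivalent is EXPTIME-complete.

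**Keywords:** Timed automata, History-determinism, Determinisation, Simulations, Regions

## 1 Introduction

Nondeterminism has been a source of difficulty for timed automata since their introduction [2]. It adds expressive power, but it makes language inclusion undecidable, and one cannot even decide whether a timed Büchi automaton has a deterministic equivalent [12]. *History-determinism* [14] is an intermediate notion: choices are allowed, provided that a *resolver*, which sees only the input read so far, can make them correctly. Bose, Henzinger, Lehtinen, Schewe and Totzke [7] showed that inclusion and synthesis are decidable for history-deterministic (HD) timed specifications.

A resolver may store unboundedly many timestamps, so it need not be implementable with clocks. For safety and reachability acceptance, the current region is all that it needs. For coBüchi acceptance, there is an HD timed automaton with no deterministic equivalent. Both results are from [7], whose conclusion asks whether HD timed Büchi automata are determinisable. The authors conjecture that they are, by resolvers that use regions and a finite amount of additional memory.

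Without time, HD Büchi automata can be determinised using pairs of states [15, 1]. One shows that each state simulates some state, in the sense of reaching an accepting transition at least as early. By finiteness, a chain of such simulations repeats a state. The repeated state behaves deterministically and can guide the first one.

A small example shows what goes wrong with clocks. Take a state that accepts at the first event with $x\ge1$. Its configurations
$$x=\tfrac12,\qquad x=\tfrac13,\qquad x=\tfrac14,\qquad\dots$$
form a strictly descending simulation chain inside a single region. Repeating a region therefore does not close a cycle. Moreover, the members of a chain may have clock values unrelated to the input, which a deterministic automaton cannot produce. We deal with both problems by moving these values infinitesimally close to values that the automaton already holds. Two different members of the chain then become indistinguishable on real inputs.

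Our contributions are the following.

1. We determinise HD timed Büchi automata with $k$ clocks into deterministic timed Büchi automata with $2k$ clocks, in exponential time. The result also implements a resolver.
2. We show that $2k$ clocks are necessary for every $k\ge1$, whatever the acceptance condition of the deterministic automaton. Thus the conjectured resolvers exist if $k$ auxiliary clocks are allowed, and need not exist with fewer.
3. We prove a Landweber theorem: an HD timed parity automaton has a deterministic Büchi equivalent exactly when its language is a limit language. Deciding this is EXPTIME-complete.

All results hold with or without zero delays, and with or without Zeno words.

*Related works.* The closest work is [7]. The quadratic determinisation of untimed HD Büchi automata is due to Kuperberg and Skrzypczak [15]. Acharya, Jurdziński and Prakash [1] gave a polynomial-time procedure based on *sprint simulation* and pruning by ranks. Section 6 adapts these two tools to regions and time divergence. Casares, Prakash and Thejaswini [10] recently found an untimed HD Büchi automaton with fewer states than every equivalent deterministic Büchi automaton. Our lower bound concerns clocks and holds for any finite number of states.

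Landweber's theorem for finite automata is from [16], and Boker, Kupferman and Skrzypczak [5] studied when the acceptance condition of an untimed HD automaton can be simplified. Our infinitesimal valuations are related to the corner-point abstraction [8], though we place them next to running clocks as well as next to integers.

*Structure of the paper.* Section 2 defines the model and Section 3 presents a family of examples. Section 4 proves the lower bound and states the main theorem. Section 5 prunes the automaton and reduces parity to Büchi acceptance. Section 6 develops the simulation, and Section 7 constructs the guides. Section 8 assembles the deterministic automaton, and Section 9 concludes.

## 2 History-deterministic timed automata

### 2.1 Timed words

Fix a set of delays $\mathbb D\in\{\mathbb R_{\ge0},\mathbb R_{>0}\}$ and a number $\kappa\in\{0,1\}$. A *timed letter* is a pair $\alpha=(d,a)\in\mathbb D\times\Sigma$, where $\Sigma$ is a finite alphabet. A *timed word* is a sequence of timed letters. Its *timestamps* are the partial sums of its delays.

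We use an auxiliary *tick clock* $z$. On reading $(d,a)$, if $z+d\ge\kappa$ then a *tick* occurs and $z$ becomes $0$. Otherwise $z$ becomes $z+d$. An infinite timed word is *admissible* if it produces infinitely many ticks. For $\kappa=0$ all infinite words are admissible, and for $\kappa=1$ exactly the time-divergent ones are. Admissibility depends neither on the initial value of $z$ nor on finite prefixes.

### 2.2 Automata and resolvers

**Definition 1 (Timed parity automata).** A *timed parity automaton* $\mathcal A$ has a finite set of states with an initial state $q_0$, a set $X$ of $k\ge1$ clocks, and finitely many transitions $(q,a,g,R,q')$, each with a positive integer *priority*. Here $R\subseteq X$, and the guard $g$ is a Boolean combination of comparisons of $x$ or $x-y$ with integers written in binary. It is a *Büchi* automaton if all priorities are in $\{1,2\}$.

A *configuration* is a pair $c=(q,u)$ with $u\in\mathbb R_{\ge0}^X$. The initial one is $c_0=(q_0,\mathbf 0)$. A transition $(q,a,g,R,q')$ gives a *step* $(q,u)\xrightarrow{(d,a)}(q',u')$ if $u+d\models g$ and $u'$ is $u+d$ with the clocks of $R$ set to $0$. As in [7], every configuration has a step on every timed letter. The automaton is *deterministic* if this step is always unique.

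An infinite run is *accepting* if the largest priority occurring infinitely often is even. We write $L(c)$ for the set of admissible words with an accepting run from $c$, and put $L(\mathcal A)=L(c_0)$.

**Definition 2 (History-determinism).** A *strategy* from $c$ assigns to every finite timed word a run from $c$ on that word, consistently with prefixes. It is a *resolver* if its run on every word of $L(c)$ is accepting. A configuration is *HD* if it has a resolver, and $\mathcal A$ is *HD* if $c_0$ is.

Comparisons of differences $x-y$ can be removed by storing their truth values in the state [3]. This keeps the clocks and constants, and matches runs step by step. It increases the size by at most an exponential factor, which our time bounds absorb. For the upper bounds we assume that this has been done. Let $M\ge1$ be an integer bounding the absolute values of the constants.

### 2.3 Regions

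We adjoin a constant clock $0$ to every set of clocks. Two valuations are *region equivalent*, written $u\sim u'$, if the same clocks exceed $M$ in both, and
$$u(x)-u(y)\le n\iff u'(x)-u'(y)\le n$$
for all remaining clocks $x,y$ and all $n\in\mathbb Z$. Two tuples of configurations are equivalent if they have the same states and their *concatenated* valuations are equivalent. A tuple may include the tick clock. A set of tuples is *uniform* if it is a union of regions.

The *type* of a step from $(q,u)$ with delay $d$ consists of its transition and the regions of $u$ and $u+d$. A set of steps, or a function on steps, is *uniform* if it depends only on the type.

A *warp* is an increasing bijection $\pi$ of $\mathbb R$ with $\pi(0)=0$ and $\pi(t+1)=\pi(t)+1$; see [4]. It acts on timed words through their timestamps, and on valuations by $u(x)\mapsto-\pi(-u(x))$. Its action on words is a bijection that preserves prefixes and admissibility. The following fact is standard.

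**Lemma 3 (Retiming).** *Let $\bar c\sim\bar c'$ be tuples. There is a warp $\pi$ such that, for every word $w$, the same transition sequences form runs from $\bar c$ on $w$ and from $\bar c'$ on $\pi(w)$. Corresponding steps have the same type and corresponding tuples are equivalent. Also, $(\bar c,p)\sim(\bar c',\pi(p))$ for every configuration $p$.*

*Proof.* Let $u,u'$ be the two valuations. The map $-u(x)+n\mapsto-u'(x)+n$, for $n\in\mathbb Z$ and clocks with $u(x)\le M$, is well defined and increasing. Interpolate it linearly to obtain $\pi$. Along a run, each clock value is the current timestamp minus the time of the last reset, taken initially to be $-u(x)$. The map $\pi$ preserves all comparisons of differences of times with integers. Clocks that start above $M$ stay there until they are reset. ∎

In particular, $\sim$ is a time-abstract bisimulation on tuples, projections of uniform sets are uniform, and the properties "$c$ is HD" and "$L(c)=L(p)$" are uniform.

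**Remark 4 (Token games).** We will use games in which Adam chooses timed letters, while he and Eve each move one token along uniform sets of steps. Eve loses if she cannot move. She wins an infinite play if it has finitely many ticks, or Adam's run is rejecting, or her run satisfies a uniform parity condition. By bisimulation, the winner is the same as in the finite game on regions. That game is a Rabin game with exponentially many vertices and polynomially many pairs. Rabin games with $n$ vertices and $r$ pairs are solvable in time $(nr)^{O(r)}$ [11], so the winning regions are computable in exponential time.

## 3 Expressivity: a family of examples

We describe languages for which the history helps a resolver to use its clocks well. The alphabet is $\{a,b,\mathsf{merge},\mathsf{drop},\mathsf{test}\}$. A *block* is a timed word with letters $a^{2k}b^{2k}\gamma$, where the *command* $\gamma$ is one of the last three letters. An infinite word is *well formed* if it is a sequence of blocks in which odd-numbered blocks end in $\mathsf{merge}$ or $\mathsf{drop}$, and even-numbered blocks end in $\mathsf{test}$.

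The indices $1,\dots,k$ form *lane* $1$, and $k+1,\dots,2k$ form lane $2$. A lane is *exact* in a block if, for each of its indices $i$, the $i$-th $b$ occurs exactly one time unit after the $i$-th $a$. A block moves a pebble as follows.

| Command | Pebble on lane 1 | Pebble on lane 2 |
|---|---|---|
| $\mathsf{merge}$ | stays if lane 1 is exact, else moves to lane 2 | stays |
| $\mathsf{drop}$ | is removed | moves to lane 1 if lane 2 is exact, else stays |
| $\mathsf{test}$ | moves to lane 2 if lane 1 is exact, else is removed | moves to lane 1 if lane 2 is exact, else is removed |

Let $L_k$ be the set of admissible well-formed words in which every pebble, placed on either lane before any block, is eventually removed.

**Lemma 5.** *$L_k$ is recognised by an HD timed Büchi automaton with $k$ clocks.*

*Proof.* We use a breakpoint construction [17]. The automaton checks well-formedness and stores a nonempty set $S\subseteq\{1,2\}$, initially $\{1,2\}$. On the first letter of each block it chooses a lane to *watch*, and uses its $k$ clocks to determine whether that lane is exact.

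On reading the command, it replaces $S$ by the set of lanes that pebbles from $S$ could reach, allowing the unwatched lane to be either exact or not. If this set is empty, the transition has priority $2$ and $S$ is reset to $\{1,2\}$. All other transitions have priority $1$.

A pebble that is present at a reset stays in $S$ until it is removed, so it is gone by the next reset. Hence every accepted word is in $L_k$.

The resolver places a pebble on lane $1$ initially and at each reset, and follows it using the full history. If $S=\{j\}$, it watches lane $j$. If $S=\{1,2\}$, it watches lane $2$ in odd blocks and the lane of its pebble in even blocks.

Suppose that this pebble is removed while $S=\{1,2\}$. In a $\mathsf{drop}$ block, lane $1$ contributes nothing to the new set and lane $2$ is watched. In a $\mathsf{test}$ block, the watched lane contributes nothing and the other contributes one lane. In both cases the new set is a singleton. Once $S$ is a singleton it follows one pebble exactly, because the fate of a pebble depends only on the command and its own lane. So on a word of $L_k$ there is always another reset. ∎

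## 4 The determinisation problem

We begin with the lower bound. It combines the classical idea that an automaton with few clocks must forget a timestamp [13] with an adaptive choice of commands.

**Theorem 6.** *No deterministic timed automaton with fewer than $2k$ clocks recognises $L_k$. This holds even with diagonal guards, real constants, and an arbitrary set of transition sequences as the acceptance condition.*

*Proof.* Let $\mathcal D$ be deterministic with fewer than $2k$ clocks. We build a word $w$ together with the run of $\mathcal D$ on it. In block $n$, the letters $a$ occur at increasing times in $(2n,2n+1)$, each $b$ occurs one unit after its $a$, and the command occurs at time $2n+2$. We choose the timestamp of each $a$ so that its distances to $0$ and to all earlier timestamps differ from the absolute values of the constants of $\mathcal D$.

After the last $a$ of block $n$, some $a$ of this block is not the latest reset position of any clock. Choose one, call it *forgotten*, and let $h_n$ be its lane. For odd $n$, take the command $\mathsf{merge}$ if $h_n=1$, and $\mathsf{drop}$ if $h_n=2$.

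For a set $I$ of blocks, obtain $w_I$ by postponing the forgotten letter of each block $n\in I$ by a small $\eta_n>0$. Every quantity tested by a guard is a difference of two timestamps, counting $0$ as one. The forgotten letter of block $n$ enters such a difference only while the letters $a$ of block $n$ are read. So it enters finitely many differences, none of which involves another forgotten letter. Each of these is either identically zero or different from all constants.

Choose $\eta_n$ small enough to preserve these comparisons and the order of the letters. By induction on positions, $\mathcal D$ takes the same transitions on all the words $w_I$. All these words have positive delays and diverge. In block $n$ of $w_I$, lane $h_n$ is exact if and only if $n\notin I$, and the other lane is exact. In particular, in an odd block $n$ we are free to choose where a pebble on lane $h_n$ goes.

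*A word in $L_k$.* Put all even blocks in $I$, and in each odd block $n$ send lane $h_n$ to lane $h_{n+1}$. A pebble on lane $1$ before an odd block is removed within two blocks. A pebble on lane $2$ before an odd block is, two blocks later, either removed or on lane $1$. So every pebble is removed.

*A word outside $L_k$.* Put no $\mathsf{test}$ or $\mathsf{merge}$ block in $I$, so that these blocks permute the lanes. If there are finitely many $\mathsf{drop}$ blocks, a pebble placed after all of them survives. Otherwise, place a pebble on lane $2$ just before the first one. In each $\mathsf{drop}$ block, send it to the lane that brings it to lane $2$ at the start of the next $\mathsf{drop}$ block. This pebble survives.

Since $\mathcal D$ accepts both words or neither, it does not recognise $L_k$. ∎

A resolver that uses only finite memory and the regions of the automaton's own clocks yields a deterministic automaton with the same clocks. By Lemma 5 and Theorem 6, such resolvers need not exist, already for one clock. Our main theorem shows that the loss in Theorem 6 is the worst possible.

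**Definition 7 (Limit languages).** The *limit* of a set $K$ of finite timed words is the set of admissible words with infinitely many prefixes in $K$. A *limit language* is the limit of some set $K$.

No regularity is required of $K$. The language of an HD Büchi automaton is a limit language: take for $K$ the words on which the last step of a resolver has priority $2$.

**Theorem 8.** *For an HD timed parity automaton $\mathcal A$ with $k$ clocks, the following are equivalent.*

1. *$L(\mathcal A)$ is a limit language.*
2. *$L(\mathcal A)$ is recognised by a deterministic timed Büchi automaton.*
3. *$L(\mathcal A)$ is recognised by a deterministic timed Büchi automaton with $2k$ clocks, no diagonal guards, and constants at most $2M$.*

*In exponential time one can decide whether these conditions hold and, if so, construct the automaton in (3). Its transitions can be labelled by transitions of $\mathcal A$ so as to form a resolver. In particular, every HD timed Büchi automaton can be determinised in this way.*

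The implications $(3)\Rightarrow(2)\Rightarrow(1)$ are immediate. Sections 5–8 prove the rest. From now on we fix an HD automaton $\mathcal A$.

## 5 Cores of history-deterministic automata

We will repeatedly delete steps and change priorities. The next definition lists what must be preserved.

**Definition 9 (Cores).** A *core* consists of a uniform set $C\ni c_0$ of configurations, a uniform set $E$ of steps between them, and a uniform priority function on $E$, such that:

- **(C1)** every $c\in C$ has a step in $E$ on every timed letter;
- **(C2)** every step $c\xrightarrow{\alpha}c'$ in $E$ satisfies $L(c')=\alpha^{-1}L(c)$;
- **(C3)** every run in $E$ that is accepting for the priorities of the core is accepting in $\mathcal A$;
- **(C4)** every $c\in C$ has a strategy in $E$ whose run on each word of $L(c)$ is accepting for the priorities of the core.

Here and below, $L(c)$ always refers to the original automaton. For $c,p\in C$ we write $c\equiv p$ if $L(c)=L(p)$.

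### 5.1 Computing a core

**Lemma 10.** *A core with the priorities of $\mathcal A$, and its relation $\equiv$, are computable in exponential time. If $L(\mathcal A)$ is a limit language, then so is $L(c)$ for every $c$ in this core.*

*Proof.* Say that $c$ *fairly simulates* $p$ if Eve wins the following game [6, 7]. In each round Adam chooses a letter and moves his token, initially at $p$. Eve then moves hers, initially at $c$. If the word is admissible and his run is accepting, hers must be accepting too.

This relation is uniform and computable by Remark 4. It implies $L(p)\subseteq L(c)$. The converse holds when $c$ is HD, since Eve can follow a resolver.

Call $c\xrightarrow{\alpha}c'$ *maximal* if $c'$ fairly simulates every $\alpha$-successor of $c$. This depends only on the type of the step. Let $C$ be the union of the regions reachable from that of $c_0$ by maximal steps, and let $E$ consist of the maximal steps from $C$.

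Suppose that $c$ has a resolver, which moves to $c''$ on $\alpha$. The rest of the resolver accepts every word of $\alpha^{-1}L(c)$, and this set contains the language of every $\alpha$-successor. So $c''$ is HD, its language is $\alpha^{-1}L(c)$, and the step is maximal. If $c\xrightarrow{\alpha}c'$ is any maximal step, then $c'$ can fairly simulate the resolver of $c''$. Hence $c'$ is also HD, with the same language.

By induction and uniformity, all configurations in $C$ are HD, and (C1)–(C4) follow. The relation $\equiv$ is mutual fair simulation. Finally, residuals and warps of limit languages are limit languages, which gives the last claim. ∎

### 5.2 Removing priorities

Steps, runs and strategies are now taken in the current core.

**Lemma 11.** *Given a core with priorities in $\{1,\dots,2m\}$, where $m\ge2$, one can in exponential time either compute a core with the same $C$ and priorities in $\{1,\dots,2m-2\}$, or conclude that $L(c)$ is not a limit language for some $c\in C$.*

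*Proof.* We define sets $\emptyset=U_0\subseteq U_1\subseteq\dots\subseteq C$. An *$i$-exit* is a step that has priority $2m$ or ends in $U_i$. A strategy from $c$ is *$i$-good* if it satisfies the following.

- For even $i$: on every word of $L(c)$, it takes an $i$-exit.
- For odd $i$: none of its finite runs without an $i$-exit contains priority $2m-1$; and on every word of $L(c)$, it takes an $i$-exit or builds an accepting run.

Let $U_{i+1}$ consist of $U_i$ and the configurations that have an $i$-good strategy.

To compute $U_{i+1}$, give Adam a token starting at $c$, and replace "word of $L(c)$" by "admissible word on which Adam's run is accepting". An $i$-good strategy wins this game by ignoring his token. Conversely, a winning strategy played against a token moved according to (C4) is $i$-good. After redirecting Eve's exits to an accepting sink and deleting her forbidden steps, Remark 4 applies. So the sets $U_i$ are uniform and computable. The sequence is constant once three consecutive terms agree, which happens within exponentially many stages. Let $U$ be its limit.

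*Case $U\ne C$.* Take $c\in C\setminus U$, and suppose that $L(c)$ is the limit of $K$. Let $\sigma$ be a strategy from $c$ given by (C4). Call a finite word *open* if the run of $\sigma$ on it avoids $U$ and priority $2m$. The empty word is open.

After an open word $\xi$, the strategy is at some $c'\notin U$. By (C2), its remainder accepts all of $L(c')$. This remainder is not $i$-good for any large $i$, which has two consequences.

- Taking $i$ even, there is $w\in L(c')$ such that all prefixes of $\xi w$ are open. Since $\xi w\in L(c)$, the word $\xi$ has a proper open extension in $K$ that adds at least $\kappa$ time units.
- Taking $i$ odd, $\xi$ has an open extension on which $\sigma$ takes a new step of priority $2m-1$.

Alternating these extensions gives an admissible word with infinitely many prefixes in $K$, on which the run of $\sigma$ is rejecting. This contradicts (C4). So $L(c)$ is not a limit language.

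*Case $U=C$.* Say that $c$ has *level* $i$ if $c\in U_{i+1}\setminus U_i$. Modify the steps from level $i$ as follows.

- Give priority $2m-2$ to the $i$-exits, which we now simply call exits.
- Delete the other steps that lead to a higher level. For odd $i$, also delete the other steps of priority $2m-1$.
- Give the remaining steps priority $1$ if $i$ is even, and keep their priority if $i$ is odd.

Condition (C2) is inherited. For (C3), only steps of old priority $2m$ can increase the level, and all other exits decrease it. So a run with infinitely many exits has old priority $2m$ infinitely often. A run with finitely many exits eventually stays on one level. If it is accepting for the new priorities, this level is odd, and the run eventually has its old priorities.

For (C1) and (C4), start at level $i$, follow an $i$-good strategy until an $i$-exit, and then start afresh. Before the exit, the remainder of the strategy is $i$-good by (C2), so the run stays on level $i$ and uses no deleted step. On a word of the language, either there are infinitely many exits, or the last strategy builds an accepting run on an odd level. In both cases the run is accepting for the new priorities. ∎

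Iterating Lemma 11, we either find that $L(\mathcal A)$ is not a limit language or obtain a *Büchi core*, with priorities in $\{1,2\}$. We call its steps of priority $2$ *marked*. It remains to determinise a Büchi core.

## 6 A simulation relation on Büchi cores

### 6.1 Sprint simulation and urgency

The first notion below is the sprint simulation of [1]. The second accounts for progress that is forced by the passage of time.

**Definition 12.** Let $\succeq$ be the largest relation contained in $\equiv$ with the following property. If $c\succeq p$, then for every $\alpha$ there is a step $c\xrightarrow{\alpha}c'$ such that

- this step is marked, or
- every step $p\xrightarrow{\alpha}p'$ is unmarked and satisfies $c'\succeq p'$.

We say that such a step *answers* $p$.

Let $V\subseteq C\times\mathbb R_{\ge0}$ be the largest set with the following property. If $(c,z)\in V$, then for every $\alpha=(d,a)$ there is a step $c\xrightarrow{\alpha}c'$ such that this step is marked, or else $z+d<\kappa$ and $(c',z+d)\in V$. We call $c$ *urgent* if $(c,0)\in V$.

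Both greatest fixpoints are uniform, and are computable by iteration on regions. Whether a step from $c$ answers $p$ depends only on its transition and on the regions of $(c,p)$ before and after the delay. Note that $\succeq$ need not be reflexive.

**Lemma 13.** *Suppose that $c\succeq p$.*

1. *If $p\succeq r$, then $c\succeq r$.*
2. *If $p$ is urgent, then so is $c$.*
3. *If $p$ has a run with a marked step on a finite word $\xi$, then so does $c$.*

*Proof.* If the answer $c\xrightarrow{\alpha}c'$ is unmarked, then every step $p\xrightarrow{\alpha}p'$ is unmarked and has $c'\succeq p'$. Applying this to the step that answers $r$ shows that ${\succeq}\circ{\succeq}$ has the defining property of $\succeq$. Applying it to the step that witnesses $(p,z)\in V$ shows that the set $\{(c,z)\mid \exists p:\ c\succeq p,\ (p,z)\in V\}$ has the defining property of $V$. This proves (1) and (2). Item (3) follows by induction on $\xi$, using (C1) to extend the run after a marked step. ∎

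### 6.2 Pruning by ranks

**Lemma 14.** *From a Büchi core one can compute, in exponential time, a Büchi core in which every $c\in C$ is urgent or satisfies $c\succeq p$ for some $p$.*

*Proof.* Consider *positions* $(c,p,z)$, where $c\equiv p$ and $z$ is a value of the tick clock. In a round, Adam chooses a letter, Eve moves $c$, and then Adam moves $p$. By (C2), the result is again a position. For even $i$, the round is an *$i$-event* if Adam's step is marked. For odd $i$, it is an $i$-event if a tick occurs.

Put $W_0=\emptyset$. Let $W_{i+1}$ be the largest set $Y$ of positions from which, for every letter, Eve has either a marked step or a step such that, after each reply of Adam,
$$\text{the new position is in }W_i,\quad\text{or it is in }Y\text{ and the round is not an }i\text{-event}.\tag{$*$}$$
These sets are uniform and computable by iteration on regions. By induction $W_i\subseteq W_{i+1}$, since $Y=W_i$ has the required property. Let $W$ be the limit of the sequence, which is reached within exponentially many stages.

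*Every position is in $W$.* Take $i$ with $W_i=W$. By induction on the stage at which a position is discarded in the computation of $W_{i+1}$, Adam can force an $i$-event from any position outside $W$. He does so in finitely many rounds, while Eve takes no marked step and the play stays outside $W$.

Alternating between even and odd $i$, he produces an admissible word on which his run has infinitely many marked steps and hers has none. By (C3), this word is in $L(p)=L(c)$. This is impossible if Eve follows (C4).

*Pruning.* Let $\operatorname{rank}(c)$ be the least $i$ such that $(c,p,z)\in W_{i+1}$ for some $p,z$. It exists because $(c,c,0)$ is a position, and it depends only on the region of $c$. Delete the unmarked steps that increase the rank, and mark those that decrease it. We check that the result is a core.

Condition (C2) is inherited. On a run with finitely many old marks, the rank is eventually nonincreasing, so there are finitely many new marks. This gives (C3).

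For (C1) and (C4), let $c$ have rank $i$ and choose $(c,p,z)\in W_{i+1}$. Let Eve play as in the definition of $W_{i+1}$, against a token that follows the old (C4) strategy from $p$. Each of her steps is marked or leads to rank at most $i$, so it has not been deleted. As long as her steps carry no old or new mark, the rank remains $i$. The position is then outside $W_i$, and by $(*)$ no $i$-event occurs. On a word of $L(c)=L(p)$, events of both kinds do occur. So she eventually takes a marked step, after which she starts afresh. By (C2), the remaining suffix is in the language of her new configuration.

*The fixpoint.* Repeat the pruning, recomputing the ranks each time, until nothing changes. Each change deletes or marks an unmarked step type, so there are at most exponentially many repetitions. In the end, unmarked steps preserve the rank.

Fix $i$ and let $Y=\{(c,p,z)\in W_{i+1}\mid\operatorname{rank}(c)=i\}$. An unmarked step of Eve from $Y$ cannot lead to $W_i$. So from $Y$ she always has either a marked step, or a step after which every reply stays in $Y$ and is not an $i$-event.

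For even $i$, the projection of $Y$ to pairs $(c,p)$ therefore has the defining property of $\succeq$. For odd $i$, the set $\{(c,z')\mid \exists p,z:\ (c,p,z)\in Y,\ 0\le z'\le z\}$ has the defining property of $V$. Every configuration of rank $i$ occurs in $Y$, which proves the lemma. ∎

We fix a core as in Lemma 14.

**Corollary 15.** *If $c$ is not urgent, there are $p,\tilde p$ with $c\succeq p\succeq\tilde p$ and $(c,p)\sim(c,\tilde p)$.*

*Proof.* Lemmas 14 and 13(2) give an infinite chain $c\succeq p_1\succeq p_2\succeq\cdots$ of configurations that are not urgent. There are $i<j$ with $(c,p_i)\sim(c,p_j)$. We conclude by transitivity. ∎

## 7 Guides and their properties

The configurations $p$ and $\tilde p$ of Corollary 15 may differ. In this section we squeeze them together until no real input separates them.

The phrase *for small $\varepsilon$* means "for all sufficiently small $\varepsilon>0$". Let $v$ be a valuation on any set of clocks, and let $s$ be a nonnegative vector. The region of $v+\varepsilon s$ is constant for small $\varepsilon$, and is determined by $s$ and the region of $v$. Indeed, values above $M$ remain so, and a value $M$ moves above $M$ exactly when $s(x)>0$. The other values keep their integer parts, and their fractional parts are ordered lexicographically by the pairs $(\operatorname{frac}v(x),s(x))$.

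Consequently, a uniform property of $v+\varepsilon s$ is either true for small $\varepsilon$ or false for small $\varepsilon$. The same applies along a fixed finite word and transition sequence, since delays and resets preserve the form $v+\varepsilon s$.

**Definition 16 (Guides).** For a state $q$ and $v,s,\tilde s\in\mathbb R_{\ge0}^X$, let $G=(q,v,s,\tilde s)$, and write
$$G_\varepsilon=(q,v+\varepsilon s),\qquad \tilde G_\varepsilon=(q,v+\varepsilon\tilde s).$$
We call $G$ a *guide* if:

- **(G1)** for all $x,y\in X$, we have $s(x)=0\iff\tilde s(x)=0$, and if $v(x)-v(y)\in\mathbb Z$ then $s(x)\le s(y)\iff\tilde s(x)\le\tilde s(y)$;
- **(G2)** $G_\varepsilon\succeq\tilde G_\varepsilon$ for small $\varepsilon$.

A guide *succeeds* on a finite word $\xi$ if, for small $\varepsilon$, some run from $G_\varepsilon$ on $\xi$ contains a marked step.

Condition (G1) implies $G_\varepsilon\sim\tilde G_\varepsilon$ for small $\varepsilon$. A delay acts on $G$ by increasing $v$. A transition changes $q$ and sets its reset clocks to zero in $v$, $s$ and $\tilde s$. Both operations preserve (G1): delays do not change differences, and a comparison with a reset clock only asks whether an entry is zero. Hence, on any finite word and for small $\varepsilon$, the same transition sequences are runs of the core from $G_\varepsilon$ and from $\tilde G_\varepsilon$, with the same marks.

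### 7.1 Guides move deterministically

Order the transitions of $\mathcal A$. The *canonical move* of $G$ on $\alpha$ is the first transition which, for small $\varepsilon$, gives a step from $G_\varepsilon$ that answers $\tilde G_\varepsilon$. It exists by (G2), as there are finitely many transitions.

**Lemma 17.** *Suppose that the canonical move of a guide $G$ on $\alpha$ is unmarked and leads to $G'$. Then $G'$ is a guide. If $G$ succeeds on $\alpha\xi$, then $G'$ succeeds on $\xi$.*

*Proof.* Let $\varepsilon$ be small. The same transition gives a step $\tilde G_\varepsilon\xrightarrow{\alpha}\tilde G'_\varepsilon$. Since the answer is unmarked, $G'_\varepsilon\succeq\tilde G'_\varepsilon$. So $G'$ is a guide.

If $G$ succeeds on $\alpha\xi$, then $\tilde G_\varepsilon$ also has a run on $\alpha\xi$ with a marked step. The first step of this run is unmarked and leads to some $p$ with $G'_\varepsilon\succeq p$. Now apply Lemma 13(3). ∎

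### 7.2 Guides can be built from the current clocks

**Lemma 18.** *For every region of configurations of $C$ that are not urgent, one can compute a state $q$, rational vectors $s,\tilde s$, and for each $x\in X$ a clock $y_x\in X\cup\{0\}$ and an integer $n_x\in[-M,M+1]$, with the following property. Let $c$ be in that region, with valuation $u$, and put $v(x)=u(y_x)+n_x$. Then $u(y_x)\le M$ for all $x$, the tuple $G(c)=(q,v,s,\tilde s)$ is a guide, and $c\succeq G(c)_\varepsilon$ for small $\varepsilon$.*

*Proof.* Enumerate the regions of triples to find rational configurations $c^\circ$, $p=(q,f)$ and $\tilde p=(q,\tilde f)$ as in Corollary 15, with $c^\circ$ in the given region. Replace all values above $M$ in $f$ and $\tilde f$ by $M+1$. This does not change the region of the triple. Let $u^\circ$ be the valuation of $c^\circ$, and define
$$\Gamma=\{u^\circ(y)+n\mid y\in X\cup\{0\},\ u^\circ(y)\le M,\ n\in\mathbb Z\},\qquad\theta(t)=\max\{g\in\Gamma\mid g\le t\}.$$

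Since $(c^\circ,p)\sim(c^\circ,\tilde p)$, the values $f(x)$ and $\tilde f(x)$ compare in the same way with every element of $\Gamma$. We can thus put
$$v^\circ(x)=\theta(f(x))=\theta(\tilde f(x)),\qquad s=f-v^\circ,\qquad\tilde s=\tilde f-v^\circ.$$
Write $v^\circ(x)=u^\circ(y_x)+n_x$ with $u^\circ(y_x)\le M$. As $0\le v^\circ(x)\le M+1$, the integer $n_x$ is in the stated range.

Let $G=(q,v^\circ,s,\tilde s)$. We have $s(x)=0$ exactly when $f(x)\in\Gamma$. If $v^\circ(x)-v^\circ(y)=n\in\mathbb Z$, then $s(x)\le s(y)$ exactly when $f(x)-f(y)\le n$. Both tests have the same outcome for $\tilde f$, so (G1) holds.

For $0<\varepsilon\le1$, the map $t\mapsto\theta(t)+\varepsilon(t-\theta(t))$ is strictly increasing, commutes with adding $1$, and fixes $\Gamma$. It sends $f$ to $v^\circ+\varepsilon s$ and $\tilde f$ to $v^\circ+\varepsilon\tilde s$. Therefore
$$(c^\circ,G_\varepsilon,\tilde G_\varepsilon)\sim(c^\circ,p,\tilde p),$$
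and uniformity gives $c^\circ\succeq G_\varepsilon\succeq\tilde G_\varepsilon$.

Now let $c\sim c^\circ$. Consider the entries of $v$, the entries of $u$ that are at most $M$, and $0$. The comparisons of their differences with integers are determined by the region of $c$. So (G1) carries over to $G(c)$, and $(u,v)\sim(u^\circ,v^\circ)$. The perturbed triples are then equivalent for small $\varepsilon$, which gives the remaining claims. ∎

### 7.3 Guides succeed on the words of the language

If $w\in L(c)$ and $c\succeq G_\varepsilon$, then $G_\varepsilon$ has a run with a marked step on $w$. We need the position of that step to stay bounded as $\varepsilon$ tends to $0$. To prove this, we make room for the infinitesimals in the time line.

**Lemma 19.** *Let $G$ be a guide with $c\succeq G_\varepsilon$ for small $\varepsilon$, and let $w\in L(c)$. Then $G$ succeeds on a prefix of $w$.*

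*Proof.* Let $u$ be the valuation of $c$, and let $G=(q,v,s,\tilde s)$. Order $\mathbb R^2$ lexicographically and identify a real $t$ with $(t,0)$. Let $T$ consist of all integer translates of $0$, of the timestamps of $w$, of the numbers $-u(x)$, and of the pairs $(-v(x),-s(x))$.

The set $\{t\in T\mid 0\le t<1\}$ is a countable linear order with least element $0$. It therefore embeds in the real interval $[0,1)$, with $0$ mapped to $0$. Extend this embedding to $\varphi:T\to\mathbb R$ by $\varphi(t+1)=\varphi(t)+1$. Then $\varphi$ preserves all comparisons of differences with integers.

Let $w'$ be obtained by applying $\varphi$ to the timestamps of $w$. It is admissible, because $\varphi$ is strictly increasing and preserves integer parts. Let $c'$ have the state of $c$ and the clock values $-\varphi(-u(x))$. Let $p'$ have state $q$ and the clock values $-\varphi(-v(x),-s(x))$. The same transition sequences are runs of $\mathcal A$ from $c$ on $w$ and from $c'$ on $w'$. Hence $w'\in L(c')$.

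Any finitely many lexicographic comparisons keep their outcomes when $(t,r)$ is read as $t+\varepsilon r$, for small $\varepsilon$. So $(c',p')\sim(c,G_\varepsilon)$ for small $\varepsilon$. It follows that $p'\in C$ and $L(p')=L(c')$. By (C4), some run from $p'$ on a finite prefix of $w'$ contains a marked step.

The types of the steps of this run are determined by finitely many comparisons. For small $\varepsilon$, the same transitions therefore form a run from $G_\varepsilon$ on the corresponding prefix of $w$, with the same types. This run is in the core and contains a marked step. ∎

## 8 The deterministic automaton

We now have all the ingredients for the main theorem.

*Proof of Theorem 8.* By Lemmas 10, 11 and 14, in exponential time we either find that (1) fails or obtain the core used in Section 7. In the second case we construct an automaton $\mathcal D$ as in (3).

*Behaviour.* The automaton builds a run of the core from $c_0$. This run is divided into *phases*, each ending with its first marked step. The transitions of $\mathcal D$ that end a phase have priority $2$, and the others have priority $1$. A phase that starts at $c$ proceeds in one of two ways.

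- If $c$ is urgent, set $z=0$. On each letter, take the first step witnessing that the current pair $(c,z)$ is in $V$, and add the delay to $z$.
- Otherwise, set $G=G(c)$. On each letter, take the first transition which, for small $\varepsilon$, gives a step from the current configuration that answers $G_\varepsilon$. If this step is unmarked, update $G$ by its canonical move.

In the second kind of phase we maintain the invariant that $G$ is a guide and $c\succeq G_\varepsilon$ for small $\varepsilon$. It holds initially by Lemma 18. If the answer is unmarked, then so is the canonical move, and the invariant is preserved by Definition 12 and Lemma 17.

*Correctness.* If $\mathcal D$ accepts a word, then the run it builds is accepting in $\mathcal A$ by (C3).

Conversely, consider a word of $L(\mathcal A)$. By (C2), whenever a phase starts at $c$, the remaining suffix is in $L(c)$. A phase of the first kind ends at the latest with the first letter for which $z+d\ge\kappa$. In a phase of the second kind, $G(c)$ succeeds on some prefix $\xi$ of the suffix, by Lemma 19. If the phase did not end within $\xi$, Lemma 17 would give a guide that succeeds on the empty word, which is impossible. So every phase ends. Thus $\mathcal D$ recognises $L(\mathcal A)$, and its choices form a resolver.

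*Finite control.* There are at most $2k$ real variables: the valuation $u$ of $c$, and either $z$ or the valuation $v$ of $G$. The control stores the kind of phase, the states of $c$ and $G$, the joint region of the variables, and the vectors $s,\tilde s$. These vectors are determined by the region at the start of the phase and the set of guide clocks reset since then. So they take at most exponentially many values.

All choices depend only on the control, the letter of $\Sigma$, and the joint region after the delay. That region is determined by the stored region and by the comparisons of each variable with $0,\dots,M$. An update keeps a variable, sets it to an integer constant, or sets a variable of $v$ to $u(y)+n$ with $u(y)\le M$. The region after the updates is therefore determined as well.

*Clocks.* We implement the updates by resets, in the usual way [9]. Each variable is represented as one of $2k$ clocks plus an integer offset in $[-M,M+1]$. The choice of clock and the offset are stored in the control, and the variables of $u$ always have offset $0$. An assignment $v(x):=u(y)+n$ changes only the control. If $y$ is reset by the same transition, we regard it as assigning the constant $n$.

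If some variable receives a constant, the variables that do not receive one occupy at most $2k-1$ clocks. We reset a free clock and use it for all the variables that receive constants. Comparisons of variables with $0,\dots,M$ become diagonal-free guards with constants at most $2M$. The control has exponential size and the transitions are computable in exponential time. ∎

For general timed Büchi automata, the existence of a deterministic Büchi equivalent is $\Pi^1_1$-hard [12]. Under the promise of history-determinism we obtain its exact complexity.

**Corollary 20.** *Given an HD timed parity automaton, deciding whether it has an equivalent deterministic timed Büchi automaton is EXPTIME-complete.*

*Proof.* The upper bound is part of Theorem 8. For hardness we reduce from universality of HD timed parity automata, which is EXPTIME-complete [7].

Given $\mathcal A$, let $\mathcal A'$ read letters of $\Sigma\times\{0,1\}$ and run $\mathcal A$ on their first components. On bit $0$ it emits priority $2$. On bit $1$ it emits $2$ plus the largest priority of $\mathcal A$ seen since the previous bit $1$. A run of $\mathcal A'$ is accepting exactly when there are finitely many bits $1$ or the underlying run is accepting. So a resolver of $\mathcal A$ gives one for $\mathcal A'$.

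If $\mathcal A$ is universal, then so is $\mathcal A'$, and its language is a limit language. Otherwise take an admissible $w\notin L(\mathcal A)$, and suppose that $L(\mathcal A')$ is the limit of $K$. Annotate $w$ with bits $0$ until a new prefix in $K$ appears, then with one bit $1$, and repeat. Each stage ends, since an annotation with finitely many bits $1$ is accepted. The resulting word is in the limit of $K$ but not in $L(\mathcal A')$, a contradiction. ∎

## 9 Conclusion

History-determinism adds no expressive power to deterministic timed Büchi automata, but it can save exactly half of the clocks. Together with the results of [7], this decides determinisability for safety, reachability, Büchi and coBüchi acceptance: it fails only for the last. For HD timed parity automata, being a limit language is the only requirement for a deterministic Büchi equivalent.

Two questions remain. Our construction works on regions, and it would be useful to compute the simulation and the guides on zones. Also, Corollary 20 concerns deterministic *Büchi* automata. We do not know whether one can decide if an HD timed parity automaton has a deterministic *parity* equivalent.
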